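\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fy}{\mathfrak y}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\GL}{\mathrm{GL}}

\title{Intersections of finitely generated subgroups\\ in soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

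\begin{abstract}
A group is Howson if any two of its finitely generated subgroups have finitely generated intersection. Kirkinskii determined the finitely generated metabelian Howson groups in 1981. We solve the same problem in arbitrary derived length for finitely generated soluble groups that are finitely presented, virtually torsion-free or linear. Such a group is Howson if and only if each of its finitely generated subgroups of infinite index is polycyclic, and we describe these groups explicitly. The finitely presented ones are polycyclic or virtually ascending HNN extensions of $\Z^d$ along a matrix all of whose positive powers are irreducible over $\Q$. In the other two classes there is one further family, of derived length three. The same list gives all the finitely generated residually finite soluble groups that are strongly Howson. An example with quasicyclic centre shows that the classification does not extend to all finitely generated soluble groups.
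\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Howson proved in 1954 that two finitely generated subgroups of a free group meet in a finitely generated subgroup \cite{How54}. Groups with this property are called \emph{Howson groups}, or are said to have the \emph{finitely generated intersection property}. His proof also bounds the number of generators of the intersection in terms of the numbers of generators of the two subgroups. Following Ara\'ujo, Silva and Sykiotis \cite{ASS15}, a Howson group admitting such a bound is called \emph{strongly Howson}.

Most of the later work concerns groups with some form of negative curvature. Free products of Howson groups are Howson \cite{Bau66}, and so are limit groups \cite{Dah03}. General criteria for fundamental groups of graphs of groups, with an account of the earlier literature, can be found in \cite{DLLRW}.

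\medskip

Soluble groups can be Howson for quite different reasons. In a polycyclic group every subgroup is finitely generated. Moldavanskii \cite{Mol68} showed that the Baumslag--Solitar groups $\BS(1,n)$ are Howson as well. Kirkinskii \cite{Kir81} then settled the metabelian case: a finitely generated metabelian group is Howson if and only if all its finitely generated non-polycyclic subgroups have finite index. Intersections in free metabelian groups and in wreath products of free abelian groups were later analysed by Baumslag, Miller and Ostheimer \cite{BMO10}.

To our knowledge, no classification was available beyond derived length two. There is a specific difficulty. By a theorem of Kropholler \cite{Kro84}, a finitely generated soluble group of infinite Pr\"ufer rank has a lamplighter group $C_p\wr\Z$ as a section, and lamplighter groups are not Howson. But the Howson property does not pass to quotients, as free groups show, so a section is not in itself an obstruction. For the same reason, one cannot argue by direct induction on the derived length. Finite presentability does not obviously help, since finitely presented groups of derived length three can have unsolvable word problem \cite{Kha81}.

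A related problem concerns the uniform bound. Zhang and Zhao \cite{ZZ26} found Howson groups that are not strongly Howson, and Wang and Zhang \cite{WZ26} found finitely generated ones. The latter authors ask for conditions under which the two properties agree \cite[Question 4.2]{WZ26}.

\medskip

Our results, stated precisely below, can be summarised as follows.
\begin{itemize}
\item Kirkinskii's criterion holds in every derived length for finitely generated soluble groups that are finitely presented, virtually torsion-free or linear. In these classes the Howson groups can be listed up to finite index, and they are all strongly Howson (Theorems~\ref{A} and~\ref{B}).
\item The same list gives all the strongly Howson groups among finitely generated residually finite soluble groups (Theorem~\ref{C}).
\item Without any such hypothesis the criterion is false, already in derived length three (Theorem~\ref{D}).
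\end{itemize}
We do not classify all finitely generated soluble Howson groups. The groups not covered are infinitely presented, are not linear and are not virtually torsion-free; see Question~\ref{q}.

\medskip

Section~\ref{sec:background} collects the classical results that we use. In Section~\ref{sec:rank} we treat groups of finite rank and introduce the groups that appear in the classification. We call a finitely generated group $N\rtimes\gen t$ \emph{tight} if $N$ is torsion-free nilpotent of class one or two and of finite rank, every positive power of $t$ acts irreducibly on $N/N'\otimes\Q$, the eigenvalues of $t$ on this space are not algebraic units, and its eigenvalues on $N'\otimes\Q$ are algebraic units. Tight groups with $N$ non-abelian exist, and are not virtually metabelian (Example~\ref{ex:heis}).

Section~\ref{sec:lamp} deals with lamplighter sections. We choose one whose base lifts to a subgroup of least derived length, and use the Howson property to make this subgroup nilpotent modulo torsion. If there is no torsion, a bad intersection in the lamplighter group can then be lifted. Finitely presented groups need a separate argument, which is given in Section~\ref{sec:fp} and completes the proof of the main theorem.

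\begin{maintheorem}[Section~\ref{ssec:class}]\label{A}
Let $G$ be a finitely generated virtually soluble group satisfying at least one of the following conditions:
\begin{enumerate}[(a)]
\item $G$ is finitely presented;
\item $G$ is virtually torsion-free;
\item $G$ is residually finite and virtually nilpotent-by-polycyclic.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[(1)]
\item $G$ is Howson.
\item $G$ is strongly Howson.
\item Every finitely generated subgroup of $G$ is virtually polycyclic or has finite index.
\item $G$ is virtually polycyclic or virtually tight.
\end{enumerate}
\end{maintheorem}

Condition (c) holds if $G$ is linear over any field, by theorems of Mal'cev. It also holds if $G$ is metabelian \cite{Hal59}, so Theorem~\ref{A} contains Kirkinskii's criterion.

For a non-singular $d\times d$ integer matrix $A$, write $\Z^d*_A$ for the corresponding ascending HNN extension of $\Z^d$.

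\begin{maintheorem}[Section~\ref{ssec:class}]\label{B}
A finitely presented virtually soluble group is Howson if and only if it is virtually polycyclic or has a subgroup of finite index isomorphic to $\Z^d*_A$, where $|\det A|\geq2$ and the characteristic polynomial of $A^n$ is irreducible over $\Q$ for every $n\geq1$.
\end{maintheorem}

In Section~\ref{sec:beyond} we examine what remains true without conditions (a)--(c).

\begin{maintheorem}[Section~\ref{ssec:strong}]\label{C}
Statements (2), (3) and (4) of Theorem~\ref{A} are equivalent for every finitely generated residually finite virtually soluble group.
\end{maintheorem}

\begin{maintheorem}[Section~\ref{ssec:example}]\label{D}
There is a finitely generated soluble group of derived length three which is strongly Howson and contains $\BS(1,2)$ as a subgroup of infinite index.
\end{maintheorem}

\section{Soluble and nilpotent groups}\label{sec:background}

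We fix notation and state the results that we quote in Section~\ref{ssec:classical}. Section~\ref{ssec:elem} contains four elementary lemmas.

\subsection{Notation and classical results}\label{ssec:classical}

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$, and all modules are right modules. The terms of the lower central series of $G$ are $\gamma_1(G)=G$, $\gamma_2(G)=G'$, and so on. A group has \emph{finite rank} if there is an $r$ such that each of its finitely generated subgroups is generated by $r$ elements. A Howson group of finite rank is clearly strongly Howson.

The \emph{Hirsch length} $h(G)$ of a soluble group is the sum of the torsion-free ranks of its derived factors. It is the supremum of the Hirsch lengths of the finitely generated subgroups of $G$, and it is finite if $G$ has finite rank. A \emph{unit} is an algebraic integer whose inverse is an algebraic integer.

\paragraph{Notational convention}
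For a subset $S$ and an element $t$ of a group, $\gen S_t$ denotes the subgroup generated by the conjugates $S^{t^i}$, $i\in\Z$. Thus $\gen{S,t}=\gen S_t\gen t$. If $G=N\rtimes\gen t$ is finitely generated, then $N=\gen S_t$ for some finite set $S$.

\begin{thm}[Kropholler \cite{Kro84}]\label{t:kro}
A finitely generated soluble group of infinite rank has a section isomorphic to $C_p\wr\Z$ for some prime $p$.
\end{thm}

The next statements are due mainly to Mal'cev and Robinson. See \cite[Chapters 3, 5 and 10]{LR04}, and also \cite{Seg83}.

\begin{thm}\label{t:mal}
\leavevmode
\begin{enumerate}[(1)]
\item A finitely generated soluble group of finite rank is virtually nilpotent-by-abelian. It is residually finite if and only if it is virtually torsion-free, if and only if all its torsion subgroups are finite.
\item Let $F$ be a soluble group with $h(F)<\infty$, and let $T$ be its largest normal torsion subgroup. Then $F/T$ has a finite series of characteristic subgroups in which each factor is finite or torsion-free abelian of finite rank.
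\item A soluble linear group has a subgroup of finite index which is triangularisable over the algebraic closure of the field. A finitely generated soluble subgroup of $\GL_d(\Q)$ has finite rank.
\item A soluble group of automorphisms of a polycyclic group is polycyclic.
\end{enumerate}
\end{thm}

\begin{thm}[Hall \cite{Hal54,Hal59}]\label{t:hall}
Let $P$ be a polycyclic group and $A$ a finitely generated $\Z P$-module. Then $A$ is Noetherian, and it has a free abelian subgroup $X$ such that $A/X$ is a torsion group whose element orders involve only finitely many primes. In particular, for all but finitely many primes $p$, neither $A$ nor $A/X$ has $p$-torsion.
\end{thm}

\begin{thm}[Bieri--Strebel \cite{BS78}]\label{t:bs}
Let $G$ be a finitely presented soluble group and $\chi\colon G\to\Z$ an epimorphism. There are an element $t$ with $\chi(t)=\pm1$ and a finitely generated subgroup $B$ such that $B^t\leq B$ and $\ker\chi=\bigcup_{j\geq0}t^jBt^{-j}$.
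\end{thm}

\subsection{Elementary lemmas}\label{ssec:elem}

Recall that, for any group $N$, iterated commutators induce epimorphisms
\begin{equation}\label{eq:tensor}
(N/N')^{\otimes j}\longrightarrow\gamma_j(N)/\gamma_{j+1}(N).
\end{equation}
In particular, a nilpotent group with finitely generated abelianisation is polycyclic.

\begin{lem}\label{l:index}
Let $N$ be a nilpotent group such that $N'$ has finite rank, and let $U\leq N$. If $UN'$ has finite index in $N$, then so does $U$.
\end{lem}

\begin{proof}
Let $m=[N:UN']$. By \eqref{eq:tensor}, $U\gamma_{j+1}(N)$ contains all $m^j$-th powers of elements of $\gamma_j(N)$. An abelian group of finite rank and finite exponent is finite. Hence $U\gamma_{j+1}(N)$ has finite index in $U\gamma_j(N)$ for every $j\geq2$.
\end{proof}

\begin{lem}\label{l:unit}
Let $S$ be finite, and suppose that $M=\gen S_t$ is torsion-free nilpotent of finite rank. Let $R$ be the image of $M$ in $V=M/M'\otimes\Q$. Then $M$ is finitely generated if and only if $R$ is, if and only if all the eigenvalues of $t$ on $V$ are units.
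\end{lem}

\begin{proof}
The $\Z[t^{\pm1}]$-module $M/M'$ is Noetherian, so its torsion subgroup has finite exponent and is therefore finite. This gives the first equivalence. If $R$ is finitely generated, then $t$ acts on $V$ by a matrix in $\GL_d(\Z)$. Conversely, if the eigenvalues are units, the characteristic polynomial of $t$ is integral with constant term $\pm1$. Each $t$-orbit in $V$ then generates a finitely generated group.
\end{proof}

\begin{lem}\label{l:poly}
Let a polycyclic group $P$ act on an abelian group $A$. Suppose that $v\Z\gen s$ is a finitely generated group for all $v\in A$ and $s\in P$. Then every finitely generated submodule of $A$ is a finitely generated group.
\end{lem}

\begin{proof}
We can write $P=\gen{s_1}\cdots\gen{s_k}$, and then $v\Z P=v\Z\gen{s_1}\cdots\Z\gen{s_k}$.
\end{proof}

We shall mostly test the Howson property on pairs of the form $\gen{S,t}$ and $\gen{S,tb}$. This device is familiar from Moldavanskii's proof that $F_2\times\Z$ is not Howson \cite{Mol68}. The outcome of the test is read off as follows.

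\begin{lem}\label{l:twist}
Consider a group $Y\rtimes\gen t$, with $t$ of infinite order. If $\gen{t^nb}\cap\gen t\neq1$ for all $n\geq1$ and $b\in Y$, then $Y$ is a torsion group.
\end{lem}

\begin{proof}
Let $y\in Y$. Since $t^y=t[t,y]$, we have $(t^y)^n=t^n$ for some $n\geq1$. So $t^n$ commutes with $y$. For some $j\geq1$ the element $(t^ny)^j=t^{nj}y^j$ lies in $\gen t$, and hence $y^j=1$.
\end{proof}

\section{Groups of finite rank}\label{sec:rank}

In this section we classify the finitely generated soluble Howson groups that have finite rank and are virtually torsion-free. The later sections reduce Theorems~\ref{A}, \ref{B} and~\ref{C} to this case.

\subsection{Tight groups}

\begin{defn}
A finitely generated group $N\rtimes\gen t$ is \emph{tight} if $N$ is a non-trivial torsion-free nilpotent group of class at most two and of finite rank, and
\begin{enumerate}[(T1)]
\item $t^n$ acts irreducibly on $V=N/N'\otimes\Q$ for every $n\geq1$;
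\item no eigenvalue of $t$ on $V$ is a unit;
\item every eigenvalue of $t$ on $N'\otimes\Q$ is a unit.
\end{enumerate}
\end{defn}

\begin{exm}\label{ex:heis}
The groups $\Z^d*_A$ of Theorem~\ref{B} are tight, with $N$ abelian. For a non-abelian example, give $\Q(i)\times\Q$ the Heisenberg group law
\[
(u,z)(u',z')=\bigl(u+u',\ z+z'+\operatorname{Im}(\bar uu')\bigr).
\]
Let $\lambda=(3+4i)/5$. As $|\lambda|=1$, the map $t\colon(u,z)\mapsto(\lambda u,z)$ is an automorphism. Put $N=\gen{(1,0)}_t$. Then $N$ is non-abelian, $V=\Q(i)$, and $t$ acts trivially on $N'$. The number $\lambda$ is not a unit and none of its positive powers is rational. So $N\rtimes\gen t$ is tight. The derived subgroup of any subgroup of finite index has image spanning $V$, and is therefore non-abelian. Hence $N\rtimes\gen t$ is not virtually metabelian.
\end{exm}

\begin{prop}\label{p:tight}
In a virtually tight group, every finitely generated subgroup is virtually polycyclic or has finite index.
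\end{prop}

\begin{proof}
It suffices to consider a finitely generated subgroup $H$ of a tight group $N\rtimes\gen t$. If $H\leq N$, then $H$ is polycyclic. Otherwise $H=M\rtimes\gen s$, where $s\in t^nN$ with $n\geq1$, and $M=H\cap N=\gen S_s$ for a finite set $S$.

Let $Z$ be the kernel of $N\to V$. Every element of $Z$ has a positive power in $N'$. Since $N$ is torsion-free of class at most two, $Z$ is central in $N$ and $Z\otimes\Q=N'\otimes\Q$. If $M\leq Z$, then $H$ is polycyclic by (T3) and Lemma~\ref{l:unit}.

If $M\not\leq Z$, the image of $M$ spans $V$ by (T1). Then $N/MN'$ is a torsion group of finite rank and a finitely generated $\Z[t^{\pm n}]$-module, so it is finite. By Lemma~\ref{l:index}, $M$ has finite index in $N$. Hence $H$ has finite index.
\end{proof}

\subsection{The classification in finite rank}

\begin{thm}\label{t:rank}
Let $G$ be a finitely generated, virtually torsion-free soluble group of finite rank. If $G$ is Howson, then it is polycyclic or virtually tight.
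\end{thm}

\begin{proof}
Suppose that $G$ is not polycyclic. By Theorem~\ref{t:mal}(1) we may pass to a subgroup of finite index and assume that $G$ is torsion-free, with a nilpotent normal subgroup $N$ such that $G/N$ is free abelian.

We use the Mal'cev correspondence. Let $\fn$ be the rational Lie algebra of $N$, on which $G$ acts by automorphisms. The span $\fm$ of the logarithms of a subgroup $M\leq N$ is a subalgebra of dimension $h(M)$. Each of its elements has a positive multiple in $\log M$. Writing $\fm'=[\fm,\fm]$, we have $\fm/\fm'=M/M'\otimes\Q$.

The $\Z[G/N]$-module $N/N'$ is finitely generated, but it is not a finitely generated group. By Lemma~\ref{l:poly}, there are $c\in N$ and $t\in G$ such that $M=\gen c_t$ is not finitely generated. Among all such pairs, choose one with $h(M)$ least. Note that $t$ has infinite order modulo $N$. Put $H=\gen{c,t}$ and $V=\fm/\fm'$, and let $R$ be the image of $M$ in $V$.

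\medskip
\emph{Step 1: $H$ is tight.} Let $n\geq1$, and let $f\in\Q[X]$ be an irreducible polynomial whose roots are not units. Suppose that $0\neq x\in\fm$ satisfies $xf(t^n)=0$. After rescaling, $x=\log c^*$ with $c^*\in M$. The rational abelianisation of $\gen{c^*}_{t^n}$ is non-zero and is annihilated by $f(t^n)$. By Lemma~\ref{l:unit}, this subgroup of $M$ is not finitely generated. By minimality its Lie algebra is $\fm$. Consequently $x\notin\fm'$, and $V\cong\Q[X]/(f)$ as a module for $t^n$.

By Lemma~\ref{l:unit}, $t$ has an eigenvalue on $V$ that is not a unit, so such $f$ and $x$ exist for every $n$. This proves (T1) and (T2). Since no such $x$ lies in $\fm'$, all the eigenvalues of $t$ on $\fm'$ are units. Now $\gamma_3(\fm)/\gamma_4(\fm)$ is a quotient of $V\otimes\fm'$, on which no eigenvalue is a unit. It is also a section of $\fm'$, so it vanishes. Hence $M$ has class at most two and (T3) holds.

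Let $\Gamma=M$ if $M$ is abelian, and $\Gamma=M'$ otherwise. We claim that $\Gamma$ is not finitely generated. This is clear in the first case. In the second, the commutator induces a non-zero alternating map $\omega\colon V\times V\to\fm'$. Its radical is $t$-invariant, hence zero. If $v_1,\dots,v_d\in R$ form a basis of $V$, then $v\mapsto(\omega(v,v_i))_i$ embeds $R$ in $(M')^d$. As $R$ is not finitely generated by Lemma~\ref{l:unit}, neither is $M'$.

\medskip
\emph{Step 2: $\fm=\fn$.} Let $\fy$ be the normaliser of $\fm$ in $\fn$. It is $t$-invariant and acts on $V$ by nilpotent maps. The subspace of $V$ that it annihilates is $t$-invariant, and is non-zero by Engel's theorem. So $[\fy,\fm]\subseteq\fm'$ by (T1). Put
\[
Y=N\cap\exp\fy,\qquad \widehat M=N\cap\exp\fm,\qquad Z=N\cap\exp\fm'.
\]
Then $\widehat M$ and $Z$ are normal in $Y\gen t$, the quotient $Y/\widehat M$ is torsion-free, $Z$ is central in $\widehat M$, and $[\widehat M,Y]\leq Z$.

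Write $c_i=c^{t^i}$. For $n\geq1$ and $b\in Y$, let $K=\gen{c_0,\dots,c_{n-1},t^nb}$. The conjugate of $c_i$ by $(t^nb)^j$ lies in $c_{i+nj}Z$, so $(K\cap N)Z=MZ$. If $M$ is abelian, then $Z=1$ and $K\cap N=M$. Otherwise $(K\cap N)'=M'$. In both cases $\Gamma\leq H\cap K$.

The group $H\cap K$ is finitely generated, and it is not polycyclic because it contains $\Gamma$. So it does not lie in $N$. Therefore $\gen{t^nb}$ and $\gen t$ meet non-trivially in $(Y/\widehat M)\rtimes\gen t$. By Lemma~\ref{l:twist}, $Y=\widehat M$, that is, $\fy=\fm$. A proper subalgebra of a nilpotent Lie algebra is properly contained in its normaliser, so $\fm=\fn$.

\medskip
\emph{Step 3: $N\gen t$ has finite index in $G$.} We now have $V=N/N'\otimes\Q$. Identify $V$ with a number field $\Q(\lambda)$ in such a way that $t$ acts as multiplication by $\lambda$ and $c$ maps to $1$. Then $R=\Z[\lambda^{\pm1}]$. Let $\mathcal O$ be the ring of integers of $\Q(\lambda)$.

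Let $g\in G$. Its action on $V$ commutes with that of $t$, so it is multiplication by some $\mu\in\Q(\lambda)$. Choose $n$ so large that $\nu=\lambda^n\mu$ has non-zero valuation at every prime of $\mathcal O$ at which $\lambda$ does. A ring between $\mathcal O$ and $\Q(\lambda)$ is the intersection of the localisations $\mathcal O_{\mathfrak p}$ containing it. Hence $R\subseteq\mathcal O[\nu^{\pm1}]$.

The image of $M_1=\gen c_{t^ng}$ in $V$ is $R_1=\Z[\nu^{\pm1}]$. As $\nu$ is not a unit, $M_1$ is not finitely generated. By minimality and Step 2, its Lie algebra is $\fn$. So $R_1$ spans $V$, and contains $m\mathcal O$ for some $m\geq1$. It follows that
\[
R_1\supseteq m\mathcal O[\nu^{\pm1}]\supseteq mR.
\]
Write $\Gamma$ additively. If $N$ is abelian, then $M_1\supseteq m\Gamma$. Otherwise $M_1'$ contains $\omega(mR,mR)$, so $M_1\supseteq m^2\Gamma$. In both cases $H\cap\gen{c,t^ng}$ contains a copy of $\Gamma$. As in Step 2, this intersection does not lie in $N$. Thus $t$ and $t^ng$ have a non-trivial common power in $G/N$, and some positive power of $g$ lies in $N\gen t$.

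Since $g$ was arbitrary, $N\gen t$ has finite index in $G$. It is therefore finitely generated, and it is tight by Steps 1 and 2.
\end{proof}

\section{Lamplighter sections}\label{sec:lamp}

We now turn to groups of infinite rank. In Section~\ref{ssec:nilp} we show that, in a Howson group, the base of a lamplighter section cannot lift to a nilpotent subgroup. In Section~\ref{ssec:least} we show that, in the soluble case, it can be chosen to do so modulo torsion.

\subsection{Lamp pairs}\label{ssec:nilp}

We write $C_p\wr\Z=\F_p[X^{\pm1}]\rtimes\gen{\bar t}$, where $\bar t$ acts as multiplication by $X$.

\begin{defn}
A pair $(a,t)$ of elements of a group is a \emph{lamp pair} if, for some prime $p$, there is a homomorphism $\pi\colon\gen{a,t}\to C_p\wr\Z$ sending $a$ to the constant polynomial $1$ and $t$ to $\bar t$. The subgroup $\gen a_t$ is the \emph{base} of the pair.
\end{defn}

\paragraph{Notational convention}
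For a lamp pair $(a,t)$ we write $E=\gen{a,t}$, $N=\gen a_t$ and $a_i=a^{t^i}$. Then $E=N\rtimes\gen t$ and $N=\pi^{-1}(\F_p[X^{\pm1}])$. In particular, $N$ is not finitely generated.

\begin{lem}\label{l:lamp}
Let $(a,t)$ be a lamp pair.
\begin{enumerate}[(1)]
\item If $x\in N\setminus\ker\pi$ and $s\in E\setminus N$, then $(x,s)$ is a lamp pair.
\item If $C$ is normal in $E$ and $E/C$ has finite rank, there is a lamp pair $(x,t)$ with base contained in $C\cap N$.
\item If $H=\gen{a,t^2}$ and $K=\gen{a,t^2a_1}$, then $(H\ker\pi)\cap(K\ker\pi)\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\pi(s)$ acts on $\F_p[X^{\pm1}]$ as $X^j$ for some $j\neq0$, and $\pi(x)$ generates a free $\F_p[X^{\pm j}]$-module. In (2), $N/(C\cap N)$ has finite rank, so $C\cap N\not\leq\ker\pi$ and (1) applies.

For (3), factor the normal subgroup $\F_p[X^{\pm2}]$ out of $\F_p[X^{\pm1}]\rtimes\gen{\bar t^{\,2}}$. The images of $H$ and $K$ are then cyclic, generated by the images of $t^2$ and $t^2a_1$. They meet trivially, because $\pi(t^2a_1)^j=\bar t^{\,2j}(X+X^3+\dots+X^{2j-1})$ for $j\geq1$.
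\end{proof}

\begin{lem}\label{l:find}
Let $S$ be finite. If $\gen{S,s}$ is soluble of infinite rank, then it contains a lamp pair with base contained in $\gen S_s$.
\end{lem}

\begin{proof}
It contains a lamp pair $(a,t)$ by Theorem~\ref{t:kro}. Then $([a,t],t)$ is a lamp pair whose base lies in the derived subgroup of $\gen{S,s}$, and hence in $\gen S_s$.
\end{proof}

\begin{prop}\label{p:nilp}
In a Howson group, the base of a lamp pair is never polycyclic-by-nilpotent.
\end{prop}

\begin{proof}
Otherwise, let $k$ be least such that some lamp pair $(a,t)$ has $\Gamma=\gamma_{k+1}(N)$ polycyclic. Then $k\geq1$, and $\Gamma$ is a normal subgroup of $E$ contained in $\ker\pi$. Let $H$ and $K$ be as in Lemma~\ref{l:lamp}(3). The groups $H\Gamma$ and $K\Gamma$ are finitely generated. Their intersection is thus a finitely generated subgroup of $N$, so it is polycyclic.

Let $N_H=\gen a_{t^2}$ and $N_K=\gen a_{t^2a_1}$. Since $a_1$ acts trivially on $N/N'$, we have $N_HN'=N_KN'$. By \eqref{eq:tensor}, $\gamma_k(N_H)\Gamma=\gamma_k(N_K)\Gamma$. So $\gamma_k(N_H)$ lies in $H\Gamma\cap K\Gamma$ and is polycyclic. As $N_H$ is the base of the lamp pair $(a,t^2)$, this contradicts the choice of $k$.
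\end{proof}

\begin{cor}\label{c:nbp}
A finitely generated nilpotent-by-polycyclic Howson group has finite rank.
\end{cor}

\begin{proof}
Otherwise it contains a lamp pair by Theorem~\ref{t:kro}, and hence one with nilpotent base by Lemma~\ref{l:lamp}(2).
\end{proof}

\subsection{Bases of least derived length}\label{ssec:least}

The following lemma turns a finiteness condition on single elements into one on the whole group. It does not use the Howson property.

\begin{lem}\label{l:normal}
Let $E=\gen{a,t}$ be a soluble group and let $F$ be the derived subgroup of $\gen a_t$. Suppose that $\gen c_s$ is finitely generated for all $c\in F$ and $s\in E$. Then every finite subset of $F$ lies in a polycyclic subgroup of $F$ which is normal in $E$.
\end{lem}

\begin{proof}
We use induction on the derived length of $F$, the case $F=1$ being trivial. Let $A$ be the last non-trivial term of the derived series of $F$. The conclusion holds for $\bar E=E/A$. We regard $A$ as a $\Z\bar E$-module and write $a_i=a^{t^i}$.

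We first show that each $v\in A$ lies in a submodule which is a finitely generated group. The groups $W=v\Z\gen t$ and $W_1=Wa\Z\gen t$ are finitely generated by hypothesis, and $Wa_i=Wat^i\subseteq W_1$ for all $i$. The restrictions $a_i|_W$ therefore lie in the finitely generated abelian group $\operatorname{Hom}(W,W_1)$. So there is $k\geq0$ such that
\begin{equation}\label{eq:rec}
Wa_i\subseteq Wa_{-k}+\dots+Wa_k\qquad\text{for all }i\in\Z.
\end{equation}
By induction, $\bar E$ has a polycyclic normal subgroup $P$ containing the images of the commutators $[a_i,a_j]$ with $|i|,|j|\leq k+1$. The subgroup $R=\gen{a_{-k},\dots,a_k}P$ of $\bar E$ is polycyclic. By Lemma~\ref{l:poly}, $V=W\Z R$ is a finitely generated group.

Let $s=a_{k+1}$ or $s=a_{-k-1}$. Then $s$ normalises $R$, so $Vs=Ws\Z R\subseteq V$ by \eqref{eq:rec}. The chain $V\subseteq Vs^{-1}\subseteq Vs^{-2}\subseteq\cdots$ lies in the finitely generated group $V\Z\gen s$. It therefore stabilises, and $Vs=V$. It follows that $V$ is invariant under $R^t$ and $R^{t^{-1}}$, and hence
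\[
Vt^{\pm1}=W\Z R^{t^{\pm1}}\subseteq V.
\]
As $V$ is also invariant under $a$, it is a submodule containing $v$.

Now let $S\subseteq F$ be finite. By induction we may enlarge $S$ so that $P_0=\gen S$ maps onto a polycyclic normal subgroup of $\bar E$. Polycyclic groups are finitely presented, so $P_0\cap A$ is the normal closure in $P_0$ of a finite set $S_1$. For $x\in S$ and $g\in\{a^{\pm1},t^{\pm1}\}$, choose $v_{x,g}\in A$ with $x^g\in P_0v_{x,g}$. By the first part, there is a finitely generated subgroup $V\leq A$, normal in $E$, which contains $S_1$ and all the $v_{x,g}$. Then $P_0V$ is normal in $E$. It is polycyclic because $P_0\cap A\leq V$.
\end{proof}

\begin{thm}\label{t:structure}
Let $G$ be a finitely generated soluble Howson group of infinite rank. Suppose that every finitely generated subgroup of $G$ of finite rank is virtually torsion-free. Then $G$ contains a lamp pair $(a,t)$, and $E=\gen{a,t}$ has a normal torsion subgroup $T\leq N$, such that
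\begin{enumerate}[(1)]
\item $N/T$ is nilpotent and its derived subgroup has finite rank;
\item $\gen\tau_s$ is finite for all $\tau\in T$ and $s\in E$.
\end{enumerate}
\end{thm}

\begin{proof}
Lamp pairs exist by Theorem~\ref{t:kro}. Start with one, $(a,t)$, whose base $N$ has least derived length, and put $F=N'$. By Lemma~\ref{l:find} and minimality,
\begin{equation}\label{eq:small}
\gen{S,s}\text{ has finite rank for every finite }S\subseteq F\text{ and every }s\in E.
\end{equation}
We claim that $h(F)<\infty$, and distinguish two cases.

\medskip
\emph{Case 1: $\gen c_s$ is not finitely generated for some $c\in F$ and $s\in E$.} For any finite $S\subseteq F$, the group $\gen{S,c,s}$ has finite rank by \eqref{eq:small}, so it is virtually torsion-free. It is virtually tight by Theorem~\ref{t:rank}. By Proposition~\ref{p:tight}, it contains $\gen{c,s}$ with finite index. Hence $h(F)\leq h(\gen{c,s})<\infty$.

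\medskip
\emph{Case 2: all these groups are finitely generated.} Then Lemma~\ref{l:normal} applies. In particular, every finitely generated subgroup of $N$ is polycyclic.

Let $P\leq F$ be polycyclic and normal in $E$, and let $s\in E\setminus N$. We show that $\gen a_s$ contains a subgroup of finite index in $P$. The group $E/C_E(P)$ is polycyclic by Theorem~\ref{t:mal}(4). Applying Lemma~\ref{l:lamp}(2) to the lamp pair $(a,s)$, we find a lamp pair $(x,s)$ whose base $M$ lies in $\gen a_s$ and centralises $P$.

For $n\geq1$ and $b\in P$, the element $s^nb$ acts on $M$ as $s^n$ does, so $M\gen{s^nb}$ is finitely generated. Its intersection with $M\gen s$ is finitely generated, and so contains $M$ properly. Thus $\gen{s^nb}$ and $\gen s$ meet non-trivially in $(MP/M)\rtimes\gen s$. By Lemma~\ref{l:twist}, the polycyclic group $P/(P\cap M)$ is a torsion group. It is therefore finite, as required.

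Take $s=t^2$ and $s=t^2a_1$. With $H$ and $K$ as in Lemma~\ref{l:lamp}(3), we see that $H\cap K$ contains a subgroup of finite index in every such $P$. But $H\cap K$ is a finitely generated subgroup of $N$, hence polycyclic. So $h(F)\leq h(H\cap K)<\infty$. This proves the claim.

\medskip
Let $T_0$ be the largest normal torsion subgroup of $F$. By Theorem~\ref{t:mal}(2) there is a series $F=F_0\geq F_1\geq\dots\geq F_r=T_0$ of normal subgroups of $E$ in which each factor is finite or torsion-free abelian of finite rank. Let $C$ be the subgroup of $E$ acting trivially on all the factors. Then $E/C$ embeds in the product of a finite group and some $\GL_d(\Q)$, so it has finite rank by Theorem~\ref{t:mal}(3).

By Lemma~\ref{l:lamp}(2), there is a lamp pair $(x,t)$ with base $N_1\leq C\cap N$. We have $N_1'\leq F$, and inductively $\gamma_{i+2}(N_1)\leq F_i$. So (1) holds for the pair $(x,t)$ with $T=N_1\cap T_0$. For $\tau\in T$ and $s\in E$, the group $\gen{\tau,s}$ has finite rank by \eqref{eq:small}, so it is virtually torsion-free. Its torsion subgroup $\gen\tau_s\leq T_0$ is then finite, which gives (2).
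\end{proof}

\begin{cor}\label{c:tf}
A finitely generated, virtually torsion-free soluble Howson group has finite rank.
\end{cor}

\begin{proof}
We may assume that the group is torsion-free. If it had infinite rank, Theorem~\ref{t:structure} would give a lamp pair with nilpotent base, contradicting Proposition~\ref{p:nilp}.
\end{proof}

\section{Finitely presented groups and the classification}\label{sec:fp}

A finitely presented soluble group may have a great deal of torsion, so Corollary~\ref{c:tf} does not apply directly. Instead we derive from the Howson property a weaker condition which does pass to quotients, and use induction on the derived length.

\subsection{Ascending characters}

If every element of a finitely generated soluble group has a positive power in a subgroup $H$, then $H$ has finite index. This is a known result, due as far as we know to Lennox. We need a relative version.

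\begin{lem}\label{l:powers}
Let $G$ be a finitely generated soluble group, $\chi\colon G\to\Z$ a non-zero homomorphism and $H\leq G$. If every $g\in G\setminus\ker\chi$ has a positive power in $H$, then $H$ has finite index.
\end{lem}

\begin{proof}
We use induction on the derived length of $\ker\chi$, the case $\ker\chi=1$ being clear. Let $A$ be the last non-trivial term of the derived series of $\ker\chi$. By induction $HA$ has finite index, so we may replace $G$ by $HA$. Then $H\cap A$ is normal, and after factoring it out we have $G=A\rtimes H$. Now $H$ is finitely generated, $A$ is a finitely generated $\Z H$-module, and the inductive hypothesis applies to $H$.

Let $v\in A$ and $g\in H\setminus\ker\chi$. For some $n\geq1$ we have $(g^v)^n\in H$, so $[g^n,v]\in H\cap A=1$. By induction, $C_H(v)$ has finite index in $H$. Moreover $(g^nv)^j=g^{nj}v^j$ lies in $H$ for some $j\geq1$, so $v$ has finite order. Hence $A$ is finite.
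\end{proof}

\begin{defn}
An epimorphism $\chi\colon G\to\Z$ is \emph{ascending} if, for every $g$ with $\chi(g)>0$ and every finite $S\subseteq\ker\chi$, there is a finitely generated subgroup $D$ with $S\subseteq D\leq\gen S_g$ and $D^g\leq D$.
\end{defn}

This condition is inherited by $G/A$ for every normal subgroup $A\leq\ker\chi$.

\begin{prop}\label{p:asc}
Let $G$ be a finitely generated soluble group and let $\chi\colon G\to\Z$ be ascending. Then every finitely generated subgroup of $\ker\chi$ is polycyclic.
\end{prop}

\begin{proof}
We use induction on the derived length of $\ker\chi$. Let $A$ be the last non-trivial term of its derived series and put $Q=G/A$. Let $B\leq\ker\chi$ be finitely generated, and choose $t\in Q$ with $\chi(t)=1$. As $\chi$ is ascending on $Q$, its kernel in $Q$ has a finitely generated subgroup $P$ such that
\[
BA/A\leq P,\qquad P^t\leq P,\qquad Q=\gen{P,t}.
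\]
By induction $P$ is polycyclic. So $B\cap A$ is the normal closure in $B$ of a finite set. It therefore suffices to show that $v\Z P$ is a finitely generated group for each $v\in A$.

Let $g\in Q$ with $\chi(g)>0$. Since $\chi$ is ascending, for each $w\in A$ the elements $wg^j$, $j\geq0$, generate a finitely generated group. The same holds in every subquotient of the $\Z Q$-module $A$. In particular, an element of finite order in such a subquotient is fixed by a positive power of $g$. Applying Lemma~\ref{l:powers} to its stabiliser, we obtain:
\begin{equation}\label{eq:finite}
\text{in a subquotient of $A$, each element of finite order generates a finite $\Z Q$-submodule.}
\end{equation}

Fix $v\in A$. Let $W$ be the finitely generated group spanned by the $vt^j$, $j\geq0$, and put $A_0=W\Z P$. Then $A_0t=Wt\Z P^t\subseteq A_0$. The groups $A_j=A_0t^{-j}$ form an ascending chain, and each is $P$-invariant. Their union $A_\infty$ is the $\Z Q$-submodule generated by $v$. Since $A_0$ is a Noetherian $\Z P$-module, its torsion subgroup is finite by \eqref{eq:finite}.

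We next show that $V=A_0\otimes\Q$ is finite-dimensional. The subgroup $P^t$ has the same Hirsch length as $P$, so it has finite index in $P$. Thus $A_0/A_0t$ is a finitely generated $\Z P^t$-module. By Theorem~\ref{t:hall}, there are a free abelian subgroup $X\leq A_0$ with torsion quotient, and a prime $p$, such that neither $A_0/X$ nor $A_0/A_0t$ has $p$-torsion. Each $A_{j+1}/A_j$ is isomorphic to $A_0/A_0t$, so $A_\infty/X$ has no $p$-torsion. Hence $X/pX$ embeds in $A_\infty/pA_\infty$, which is finite by \eqref{eq:finite}. So $X$ has finite rank and $\dim V<\infty$.

As $t$ maps $V$ injectively into itself, $V=A_\infty\otimes\Q$, and $Q$ acts on $V$. If $\chi(g)>0$, every vector is annihilated by a monic integer polynomial in $g$, so the eigenvalues of $g$ are algebraic integers. By Theorem~\ref{t:mal}(3), there is $e\geq1$ such that the $e$-th powers of all elements of $Q$ are simultaneously triangularisable. Let $s\in P$, and let $\alpha$ and $\beta$ be corresponding diagonal entries of $t^e$ and $s^e$. Since $\chi(t^es^{en})>0$, the number $\alpha\beta^n$ is an algebraic integer for every $n\in\Z$. This forces $\beta$ to be a unit.

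So all the eigenvalues of all elements of $P$ are units. By Lemmas~\ref{l:unit} and~\ref{l:poly}, the image of $A_0$ in $V$ is a finitely generated group. Hence so is $A_0$, which contains $v\Z P$.
\end{proof}

\begin{thm}\label{t:fp}
A finitely presented soluble Howson group $G$ has finite rank and is virtually torsion-free.
\end{thm}

\begin{proof}
We may assume that $G$ is infinite and, after passing to a subgroup of finite index, that there is an epimorphism $\chi\colon G\to\Z$. Let $t$ and $B$ be given by Theorem~\ref{t:bs}. Changing the sign of $\chi$ if necessary, we have $\chi(t)=1$. Put $B_j=t^jBt^{-j}$.

We check that $\chi$ is ascending. Let $g=t^nb$ with $n\geq1$ and $b\in\ker\chi$, and let $S\subseteq\ker\chi$ be finite. Choose $j$ with $S\cup\{b\}\subseteq B_j$, so that $B_j^g\leq B_j$. The group $D=\gen{S,g}\cap B_j$ is finitely generated because $G$ is Howson. It satisfies $S\subseteq D\leq\gen S_g$ and $D^g\leq D$.

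By Proposition~\ref{p:asc}, $B$ is polycyclic. Every finitely generated subgroup of $\ker\chi$ is conjugate into $B$. So $G$ has finite rank, and the orders of its finite subgroups are bounded. Soluble torsion groups are locally finite, so every torsion subgroup of $G$ is finite. Theorem~\ref{t:mal}(1) completes the proof.
\end{proof}

\subsection{The classification}\label{ssec:class}

\begin{proof}[Proof of Theorem~\ref{A}]
Statement (4) implies (3) by Proposition~\ref{p:tight}. Assume (3), and let $H$ and $K$ be finitely generated subgroups. Either $H$ is virtually polycyclic, or $H\cap K$ has finite index in $K$. In both cases $H\cap K$ is finitely generated, so (1) holds. The groups in (4) have finite rank, so (4) also implies (2). Clearly (2) implies (1). None of these implications uses (a), (b) or (c).

It remains to show that (1) implies (4). We may assume that $G$ is soluble. Then $G$ has finite rank and is virtually torsion-free. This follows from Theorem~\ref{t:fp} in case (a), from Corollary~\ref{c:tf} in case (b), and from Corollary~\ref{c:nbp} and Theorem~\ref{t:mal}(1) in case (c). Now apply Theorem~\ref{t:rank}.
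\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The groups $\Z^d*_A$ in the statement are tight. By Theorem~\ref{A}, we need only show that every finitely presented tight group $G=N\rtimes\gen t$ has this form.

Conditions (T1)--(T3) are unaffected if $t$ is replaced by any element of $t^{\pm1}N$. By Theorem~\ref{t:bs} we may therefore assume that $N=\bigcup_{j\geq0}t^jBt^{-j}$, where $B$ is finitely generated and $B^t\leq B$. The eigenvalues of $t$ on $V$ are then algebraic integers, and they are not units. So no product of two of them is a unit. By \eqref{eq:tensor} and (T3), $N$ is abelian.

Hence $B\cong\Z^d$ and $G\cong\Z^d*_A$, where $A$ is the matrix of $t$ on $B$. Conditions (T1) and (T2) give the stated properties of $A$.
\end{proof}

\section{Beyond the hypotheses of the classification}\label{sec:beyond}

For strongly Howson groups, conditions (a)--(c) can be replaced by residual finiteness. We prove this first, and then show that they cannot be omitted altogether.

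\subsection{Strongly Howson groups}\label{ssec:strong}

\begin{prop}\label{p:strong}
Let $G$ be a finitely generated residually finite soluble Howson group of infinite rank. For every $n\geq1$, there are two $3$-generator subgroups of $G$ whose intersection cannot be generated by $n$ elements.
\end{prop}

\begin{proof}
By Theorem~\ref{t:mal}(1), $G$ satisfies the hypothesis of Theorem~\ref{t:structure}. Let $(a,t)$ and $T$ be given by that theorem, with associated map $\pi\colon E\to C_p\wr\Z$. Put
\[
S=\{a^p,[a,t^n]\},\qquad H=\gen{S,t},\qquad K=\gen{S,ta}.
\]

We first show that $H$ and $K$ have finite index in $E$. Let $s\in\{t,ta\}$, $J=\gen{S,s}$ and $U=\gen S_s$. The element $s$ acts on the cyclic module $N/N'$ as $t$ does. So $N/UN'$ is a quotient of the finite module $\F_p[X]/(X^n-1)$. By Lemma~\ref{l:index}, applied to $N/T$, the subgroup $UT$ has finite index in $N$. Hence $JT$ has finite index in $E$.

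Each $g\in E$ therefore has a positive power of the form $y\tau$, with $y\in J$ and $\tau\in T$. As $\gen\tau_y$ is finite, $\gen y$ has finite index in $\gen{y,\tau}$. So some positive power of $g$ lies in $J$. By Lemma~\ref{l:powers}, $J$ has finite index in $E$.

It follows that $\pi(H\cap K)=M\rtimes\gen u$, where $M$ has finite index in $\F_p[X^{\pm1}]$ and $u$ acts as $X^j$ for some $j\geq1$. Modulo the ideal $(X^n-1)$, the groups $\pi(H)$ and $\pi(K)$ are generated by $\bar t$ and $\pi(ta)$ respectively. Since
\[
\pi(ta)^j=\bar t^{\,j}(1+X+\dots+X^{j-1}),
\]
the polynomial $1+X+\dots+X^{j-1}$ is divisible by $X^n-1$. So $j>n$. Now $M$ is a free module of rank $j$ over the principal ideal domain $\F_p[X^{\pm j}]$. Hence $H\cap K$ maps onto $M/M(X^j-1)\cong\F_p^{\,j}$, and needs more than $n$ generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We have seen that (4) implies (2) and (3). For the converses we may assume that $G$ is soluble. If (2) holds, then $G$ has finite rank by Proposition~\ref{p:strong}. If (3) holds, then $G$ contains no lamp pair $(a,t)$, because $\gen{a,t^2}$ would have infinite index without being virtually polycyclic. So $G$ has finite rank by Theorem~\ref{t:kro}. In both cases $G$ is Howson, and it is virtually torsion-free by Theorem~\ref{t:mal}(1). Theorem~\ref{t:rank} gives (4).
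\end{proof}

\subsection{An example with quasicyclic centre}\label{ssec:example}

The group below is a standard example of a finitely generated soluble group of finite rank that is not residually finite; the construction goes back to Hall \cite{Hal61}. Let $\Lambda=\Z[1/2]$ and $C=\Lambda/\Z$. Give $N=\Lambda\times\Lambda\times C$ the product
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy'),
\]
and let $G=N\rtimes\gen t$, where $(x,y,z)^t=(2x,y/2,z)$. The commutator of $(x,y,z)$ and $(x',y',z')$ is $(0,0,xy'-x'y)$, so $N'=C$. This subgroup is central in $G$.

\begin{proof}[Proof of Theorem~\ref{D}]
The group $G$ is generated by $t$, $(1,0,0)$ and $(0,1,0)$. It has derived length three and finite rank. The first two generators generate a copy of $\BS(1,2)$ of infinite index. It remains to show that $G$ is Howson.

Let $H$ be a finitely generated subgroup of infinite index which is not polycyclic. Then $H=M_H\rtimes\gen s$, where $s\in t^nN$ with $n\geq1$, and $M_H=H\cap N=\gen S_s$ for a finite set $S$. The image of $M_H$ in $\Lambda^2$ is non-zero, since otherwise $M_H$ would be finite. If it spanned $\Q^2$, it would have finite index in $\Lambda^2$, and $H$ would have finite index by Lemma~\ref{l:index}. So it spans an eigenspace of $s$. Thus $M_H$ lies in one of the abelian normal subgroups
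\[
N_1=\Lambda\times0\times C,\qquad N_2=0\times\Lambda\times C.
\]
In particular $M_H$ is a Noetherian $\Z[s^{\pm1}]$-module, so $M_H\cap C$ is finite.

Now let $H$ and $K$ be finitely generated subgroups. To prove that $H\cap K$ is finitely generated, we may assume that both are of the kind just described, and that $M=M_H\cap M_K$ is not finitely generated. Since $N_1\cap N_2=C$, the groups $M_H$ and $M_K$ lie in the same $N_i$. We treat $i=1$; the other case is the same with the first two coordinates exchanged.

The image $\bar M$ of $M$ in $\Lambda$ is not cyclic, so it has finite index in $\Lambda$. Hence $M$ has finite index in both $M_H$ and $M_K$. These two groups have only finitely many subgroups of each finite index. After taking powers, we can therefore find $s\in H$ and $r\in K$ which lie in the same coset $t^nN$, $n\geq1$, and which both normalise $M$.

The element $u=s^{-1}r=(x,y,z)$ also normalises $M$. So $[M,u]$ lies in the finite group $M\cap C$. On the other hand, $[M,u]$ is the image of $y\bar M$ in $C$, which is infinite unless $y=0$. Hence $u\in N_1$.

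The group $N_1/M$ is a torsion abelian group of finite rank. So the image of $\gen u_s$ in it is finite, and $r^j=(su)^j\in s^jM$ for some $j\geq1$. Thus $H\cap K$ contains $M\gen{r^j}$, which has finite index in $K$. It follows that $H\cap K$ is finitely generated.
\end{proof}

The results above leave two things undecided. We have not listed the finitely generated soluble Howson groups of finite rank that contain quasicyclic subgroups. We also do not know the answer to the following question.

\begin{ques}\label{q}
Is there a finitely generated soluble Howson group of infinite rank?
\end{ques}

Such a group could not be finitely presented, virtually torsion-free or nilpotent-by-polycyclic. If it were residually finite, it would contain a lamp pair as in Theorem~\ref{t:structure} with $T$ infinite, and it would not be strongly Howson.

\end{document}
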